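\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PR}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The inverse problem for the modified Camassa--Holm equation with measure data and the convergence of multi-point Pad\'e approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse spectral construction of finitely many peakons of the modified Camassa--Holm equation is extended to every positive measure $m$ with bounded atoms and $\int e^x\,dm<\infty$. The data are the Weyl function and a mass profile, which records the sizes of the atoms and their places in the mass distribution. We characterize the admissible data, prove that they determine $m$, and give an inversion formula. We also prove that the multi-point Pad\'e recursion converges to $m$, at an explicit rate when the support is compact. The resulting transform solves the initial value problem for as long as the profile is preserved.
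\end{abstract}

\section{Introduction}

The modified Camassa--Holm (mCH) equation
\begin{equation}\label{mch}
m_t+\big((u^2-u_x^2)m\big)_x=0,\qquad m=u-u_{xx},
\end{equation}
is a cubic companion of the shallow water equation of Camassa and Holm \cite{CH}. It goes back to Fokas \cite{Fo}, Fuchssteiner \cite{Fu}, and Olver and Rosenau \cite{OR}; we use the Lax pair of Qiao \cite{Qi}. Chang and Szmigielski \cite{CS15,CS18} studied the peakon solutions $u=\sum_{j=1}^n m_je^{-|x-x_j|}$, $m_j>0$, reading $u_x^2m$ as $\langle u_x^2\rangle m$, where $\langle\cdot\rangle$ is the mean of the one-sided limits. They proved that, once the masses are prescribed, the positions are recovered from a rational Weyl function $W(z)$ by a recursion which solves a multi-point Pad\'e problem with nodes $-1/m_j^2$. The construction was later carried over to a two-component system \cite{CS19} and related to Frobenius--Stickelberger--Thiele polynomials \cite{CHSZ}. To our knowledge it has remained limited to finitely many peakons.

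For the Camassa--Holm equation the passage to general measures and to infinitely many peakons has been made \cite{ET1,EK,CEK} by means of Krein strings \cite{KK} and their generalizations. For \eqref{mch} there is an obstacle. The spectral problem is a string whose length and mass measures have \emph{the same atoms}, a case excluded in \cite{KK,ET2}. The transition matrix across a peakon is singular at $z=-1/m_j^2$, and Krein's uniqueness theorem fails: a constant density and a train of peakons can share a Weyl function (Example \ref{ex2}).

In this paper $m=2\nu$ and $u(x)=\int e^{-|x-x'|}d\nu(x')$, where $\nu$ belongs to the class $\M$ of non-zero positive Borel measures with
\begin{equation}\label{class}
L=\int e^x\,d\nu(x)<\infty,\qquad \sup_x\nu(\{x\})<\infty .
\end{equation}
The atoms may be dense, a continuous part of any type may be present, and the total mass may be infinite. The second condition holds whenever $u$ is bounded. The list of masses is replaced by a closed set $E\subset[0,\infty)$, the \emph{profile}, whose gaps are the atoms. Our results are as follows.
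\begin{enumerate}
\item An extremal interpolation problem attaches a function $\Gamma$ to the pair $(W,E)$. The pair comes from a measure in $\M$ if and only if $\Gamma$ is convex, is affine exactly on the gaps, and satisfies a trace formula. The measure is unique, and the particle with mass $s$ to its right is located at $-\ln\Gamma'(s)$ (Theorem \ref{main}).
\item For every $\nu\in\M$ the recursion of \cite{CS15}, applied to $W$ with masses read off from $E$, converges to $\nu$. For compact support we obtain a rate (Theorem \ref{conv}).
\item The flow is linear on the spectral side, and a solution with profile $E$ exists exactly as long as the evolved data are admissible (Theorem \ref{flow}).
\end{enumerate}
We do not treat signed measures, or the continuation of solutions after masses merge, for which see \cite{Ga}.

Several ingredients are classical. For measures without atoms, uniqueness also follows from Krein's theorem. Prescribing a chain of inner functions as part of the data is an idea of Arov and Dym \cite{AD}. The function $\Gamma$ is an analogue of the reciprocal of the maximal mass in the moment problem \cite{Ak}, and of the reproducing kernels used in \cite{BR,MP}. One step of the recursion is Richards' form of the Schwarz lemma \cite{Ri}. Other discrete reconstructions of continuous coefficients are studied in \cite{BDK,To,PZ}. Our proof has two main steps. A contour integral gives a one-sided bound for the output of the recursion (Lemma \ref{interp}). The ordering of the particles then turns this bound into strong convergence (Lemma \ref{compare}), by an argument from the theory of weak majorization \cite{MOA}.

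\section{The Lax formalism for measures}

\subsection{The mass coordinate}

For $\nu\in\M$ put $M=\nu(\R)\le\infty$ and
\[
X(s)=\sup\{x:\nu([x,\infty))>s\},\qquad 0<s<M .
\]
The function $X$ is non-increasing and carries Lebesgue measure to $\nu$. An atom of mass $r$ corresponds to a maximal open interval of length $r$ on which $X$ is constant. Removing these intervals from the closure of $(0,M)$ leaves the profile of $\nu$.

\begin{definition}
A \emph{profile} is a closed set $E\subset[0,\infty)$ with $0\in E$ and $M=\sup E>0$ whose \emph{gaps}, the components of $(0,M)\setminus E$, have bounded lengths. We let $E_0=E$ if $M$ is the endpoint of a gap, and $E_0=E\setminus\{M\}$ otherwise. We write $I=[0,M)\cup E_0$ and $\ell(y)=|E\cap[0,y]|$, and fix $\kappa_0\in(0,1]$ such that no gap is longer than $1/\kappa_0$.
\end{definition}

For $n$ peakons, $E$ consists of the partial sums of the masses. In contrast with \cite{CS15}, we number peakons \emph{from right to left}. The measures in $\M$ with profile $E$ correspond to the non-increasing $X$ with $e^X\in L^1(0,M)$ whose maximal open intervals of constancy are the gaps of $E$. The functions
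\[
H(y)=\int_0^ye^{X(s)}ds,\qquad G(y)=\int_0^ye^{-X(s)}ds
\]
are finite on $I$.

The $x$-equation of the Lax pair, in the gauge of \cite{CS18}, is
\begin{equation}\label{lax}
dq=e^xp\,d\nu,\qquad dp=-ze^{-x}q\,d\nu ,
\end{equation}
with $q,p$ left continuous. Set $z=-\kappa^2$. Crossing a peakon from left to right multiplies the vector $(\kappa q,p)^T$ by
\begin{equation}\label{Tj}
T_j=\begin{bmatrix}1&\kappa h_j\\ \kappa g_j&1\end{bmatrix},\qquad h_j=m_je^{x_j},\quad g_j=m_je^{-x_j}.
\end{equation}
Iterating \eqref{lax} gives the transition matrix across the rightmost $y$ units of mass, $y\in E_0$:
\begin{equation}\label{series}
\T_y(\kappa)=\mathbf 1+\sum_{n\ge1}\kappa^n\int_{\Delta_n}S(s_1)\cdots S(s_n)\,ds,\qquad
S=\begin{bmatrix}0&e^{X}\\ e^{-X}&0\end{bmatrix}.
\end{equation}
Here $\Delta_n$ consists of the points $0<s_1<\dots<s_n<y$ with no two coordinates in the same gap. The $n$th term is bounded by $|\kappa|^n(G(y)+H(y))^n/n!$. For $y<y'$ in $E_0$ we have $\T_{y'}=\T_y\T_{y,y'}$, where $\T_{y,y'}$ is the same series over $(y,y')$.

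\subsection{Approximation by peakons}\label{cells}

Fix $\alpha\in(0,\frac23)$ once and for all, and let $0<\eps\le\frac18$. Call a gap \emph{long} if its length is at least $\eps$. Discard the points $s\in E$ with $\ell(s)\le\eps^\alpha$. The long gaps separate the rest of $E$ into portions. Cut each portion, starting from the left, into consecutive \emph{pieces} of Lebesgue measure $\eps$. If the portion has finite measure, discard its last piece, which may be smaller.

The long gaps and the remaining pieces are called \emph{cells}. We list them in increasing order as $C_1,C_2,\dots$ and put $m_j=|C_j|$. These masses depend only on $E$ and $\eps$. For $y\in E$ let $C_1,\dots,C_k$, where $k=k(y,\eps)$, be the cells contained in $[0,y]$, and let $U_y$ be their union. The construction has three properties.
\begin{itemize}
\item[(C1)] The number $N$ of pieces among $C_1,\dots,C_k$ is zero or satisfies $N\eps\le\ell(y)-\eps^\alpha$.
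\item[(C2)] The measure of $[0,y]\setminus U_y$ is at most
$\omega_y(\eps)=\eps^\alpha+\eps+\sum\min(r,\eps)$, where $r$ runs over the lengths of the gaps in $[0,y]$. This tends to $0$ with $\eps$.
\item[(C3)] If $y<y'$ lie in $E$, then for small $\eps$ every cell that meets $[0,y)$ lies in $[0,y']$. Indeed, $(y,y')$ either contains a gap or meets $E$ in positive measure.
\end{itemize}

Suppose real numbers $x_j$, not necessarily ordered, are attached to an initial segment of the cells. Define $h_j,g_j,T_j$ by \eqref{Tj}. Let $a_\eps=e^{x_j}$ and $b_\eps=e^{-x_j}$ on $C_j$, and let $a_\eps=b_\eps=0$ outside the union $U$ of these cells.

\begin{lemma}\label{compare}
Let $\nu\in\M$ have profile $E$. Assume that, for each $y\in E_0$, the numbers $x_1,\dots,x_k$ are defined for all small $\eps$ and
\begin{equation}\label{hyp}
\limsup_{\eps\to0}\sum_jh_j\le L,\qquad \limsup_{\eps\to0}\sum_{j\le k}g_j\le G(y).
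\end{equation}
Then $a_\eps\to e^X$ in $L^1(0,M)$. Moreover, for each $y\in E_0$ we have $b_\eps1_{U_y}\to e^{-X}$ in $L^1(0,y)$ and $T_1\cdots T_k\to\T_y$ locally uniformly in $\kappa$.
\end{lemma}

\begin{proof}
Put $G_\eps(s)=\int_0^sb_\eps$. We first claim that $\limsup G_\eps(s)\le G(s)$ for all $s\in I$. A given gap is a cell when $\eps$ is small. So the claim holds at its endpoints by \eqref{hyp}, and inside it because both sides are affine there. Every other $s\in I$ is the limit of a strictly decreasing sequence in $E_0$, and the claim follows from (C3) and the continuity of $G$.

Let $w\ge0$ be a bounded non-increasing function with bounded support, and let $s_\tau=|\{w^2>\tau\}|$. Since $a_\eps b_\eps=1$ on $U$,
\begin{equation}\label{square}
\int_Ub_\eps(a_\eps-w)^2=\int a_\eps-2\int_Uw+\int w^2b_\eps,\qquad
\int w^2b_\eps=\int_0^{\sup w^2}G_\eps(s_\tau)\,d\tau .
\end{equation}
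Take $w=\min(e^X,K)1_{(0,Y)}$ with $K>0$ and $Y\in E_0$. By the claim and Fatou's lemma,
\[
\limsup\int w^2b_\eps\le\int w^2e^{-X}\le\int w .
\]
By (C2), $\int_Uw\to\int w$. Hence the upper limit of the first integral in \eqref{square} is at most $D=L-\int w$. The Cauchy--Schwarz inequality gives $\limsup\int_U|a_\eps-w|\le\sqrt{LD}$, and therefore
\[
\limsup\|a_\eps-e^X\|_{L^1}\le\sqrt{LD}+D .
\]
Since $D$ can be made arbitrarily small, $a_\eps\to e^X$ in $L^1$. In particular $b_\eps1_{U_y}\to e^{-X}$ in measure on $(0,y)$. By \eqref{hyp} and Scheff\'e's lemma the convergence holds in $L^1(0,y)$.

Finally, $T_1\cdots T_k$ is the series \eqref{series} with $e^X,e^{-X}$ replaced by $a_\eps1_{U_y},b_\eps1_{U_y}$ and with cells in place of gaps. Two points of one gap lie in one cell for all small $\eps$. Almost no other pair does, because almost every pair of points of $E$ is separated by a subset of $E$ of positive measure. Thus each term of the series converges, and the factorial bound is uniform in $\eps$.
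\end{proof}

\section{Forward map: the Weyl function}

Let $\PR$ be the class of functions $f$ which are holomorphic in $\re\kappa>0$, satisfy $\re f\ge0$, and are real for $\kappa>0$. By the Herglotz theorem, these are exactly the functions $f(\kappa)=\kappa W(-\kappa^2)$ with $W$ a \emph{Stieltjes function},
\begin{equation}\label{stieltjes}
W(z)=c+\int_{[0,\infty)}\frac{d\mu(\zeta)}{\zeta-z},\qquad c\ge0,\quad\mu\ge0,\quad\int\frac{d\mu}{1+\zeta}<\infty .
\end{equation}
We use $f$ and $W$ interchangeably and write $\res f=\lim_{\kappa\downarrow0}\kappa f(\kappa)=\mu(\{0\})$. A non-zero $f\in\PR$ has no zeros. The Schwarz lemma gives
\begin{equation}\label{growth}
|f(\kappa)|\le f(1)\frac{(1+|\kappa|)^2}{\re\kappa},
\end{equation}
and by Vitali's theorem convergence in $\PR$ on an interval implies locally uniform convergence.

To a profile we attach the inner functions
\begin{equation}\label{Theta}
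\Theta_y(\kappa)=e^{-2\kappa\ell(y)}\prod_r\theta_r(\kappa),\qquad\theta_r(\kappa)=\frac{1-\kappa r}{1+\kappa r},\qquad y\in E,
\end{equation}
where $r$ runs over the lengths of the gaps in $[0,y]$. By (C2), $\theta_{m_1}\cdots\theta_{m_k}\to\Theta_y$ as $\eps\to0$.

For $f,F\in\PR\cup\{\infty\}$ and an inner function $\Theta$ we write $f\equiv F\pmod\Theta$ if
\begin{equation}\label{cong}
\Big|\frac1{1+f}-\frac1{1+F}\Big|\le|\Theta|\qquad\text{for }\re\kappa>0 .
\end{equation}
The left side never exceeds $1$, so \eqref{cong} says that the difference is divisible by $\Theta$ in $H^\infty$. Hence congruence is an equivalence relation. For a finite product of factors $\theta_{m_j}$ it means that the two Stieltjes functions agree at the nodes $z=-1/m_j^2$, counting multiplicity. This is a multi-point Pad\'e condition.

Matrices act by $T[w]=(T_{11}w+T_{12})/(T_{21}w+T_{22})$. A direct computation gives
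\begin{equation}\label{cayley}
\frac{T_j[w]-e^{x_j}}{T_j[w]+e^{x_j}}=\theta_{m_j}\,\frac{w-e^{x_j}}{w+e^{x_j}} .
\end{equation}
Thus $T_j$ maps $\PR\cup\{\infty\}$ into $\PR$, and for a finite Blaschke product $B$,
\begin{equation}\label{gain}
w\equiv\tilde w\pmod B\iff T_j[w]\equiv T_j[\tilde w]\pmod{\theta_{m_j}B}.
\end{equation}

\begin{lemma}\label{disc}
Let $\nu\in\M$ and $0<y\in E_0$.
\begin{enumerate}
\item[(i)] The functions $\T_y[w]$, $w\in\PR\cup\{\infty\}$, lie in $\PR$ and are congruent to each other modulo $\Theta_y$.
\item[(ii)] If $0<\kappa\le\kappa_0$ and $w\ge0$, then $0\le\T_y[w]-\T_y[0]\le w$ and $\T_y[0]\le\kappa H(y)$.
\item[(iii)] If $w_0$ is a constant with $0<w_0\le e^X$ on $(0,y)$, then $\re\T_y[w_0]\ge w_0$.
\end{enumerate}
Statements {\rm(i)} and {\rm(ii)} also hold for $T_1\cdots T_k$ with arbitrary real $x_j$ and $m_j\le1/\kappa_0$, if $\Theta_y$ and $H(y)$ are replaced by $\prod\theta_{m_j}$ and $\sum h_j$.
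\end{lemma}

\begin{proof}
We begin with finite products. Statement (i) follows from \eqref{gain}. For (ii), note that $T_j[0]=\kappa h_j$ and that the derivative of $w\mapsto T_j[w]$ is $(1-\kappa^2m_j^2)/(1+\kappa g_jw)^2\in[0,1]$.

For (iii), assume $x_1\ge\dots\ge x_k\ge\ln w_0$ and fix $\kappa$. In the hyperbolic metric $|dw|/\re w$, the distance between $e^x$ and $e^{x'}$ is $|x-x'|$. By \eqref{cayley}, $T_j$ does not increase the distance to $e^{x_j}$. Descending induction and the triangle inequality show that $T_j\cdots T_k[w_0]$ lies within distance $x_j-\ln w_0$ of $e^{x_j}$. The function $\ln\re w$ is $1$-Lipschitz in this metric, so $\re T_1\cdots T_k[w_0]\ge w_0$.

For general $\nu$, let $e^{x_j}$ be the mean of $e^X$ over $C_j$. These $x_j$ are non-increasing and satisfy \eqref{hyp}, by Jensen's inequality. Lemma \ref{compare} gives $T_1\cdots T_k\to\T_y$. All entries of $\T_y$ are positive for $\kappa>0$, so the three statements pass to the limit.
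\end{proof}

\begin{theorem}\label{weyl}
For $\nu\in\M$ the limit $f=\lim\T_y[0]$, taken along the ordered set $E_0$, exists and lies in $\PR$. The associated \emph{Weyl function} $W$ satisfies $W(0-)=L$, and
\begin{equation}\label{fcong}
f\equiv\T_y[w]\pmod{\Theta_y}\qquad\text{for all }0<y\in E_0,\ w\in\PR\cup\{\infty\}.
\end{equation}
\end{theorem}

\begin{proof}
For $y<y'$ we have $\T_{y'}[0]=\T_y[w]$ with $w=\T_{y,y'}[0]\in\PR$. By Lemma \ref{disc}(ii), for $0<\kappa\le\kappa_0$ the value $\T_y[0]$ increases with $y$ and is at most $\kappa L$. So the limit exists and $\T_y[0]\le f\le\kappa L$ for these $\kappa$. Since $\T_y[0]/\kappa\to H(y)$ as $\kappa\downarrow0$, we get $W(0-)=L$. Finally, \eqref{fcong} holds with $\T_{y'}[0]$ in place of $f$, and \eqref{cong} is preserved under limits.
\end{proof}

For finitely many peakons, $W=q(+\infty)/p(+\infty)$ with $q(-\infty)=0$. This is the Weyl function of \cite{CS15}.

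\section{Inverse problem}

\subsection{The inversion formula and the recursion}

Let a profile $E$ and a Stieltjes function $W$ be given, and let $f(\kappa)=\kappa W(-\kappa^2)$. For $y\in E_0$ define
\begin{equation}\label{Gamma}
\Gamma(y)=\inf\Big\{\frac1{\res F}\;:\;F\in\PR,\ F\equiv f\pmod{\Theta_y}\Big\}\in[0,\infty].
\end{equation}
Thus $1/\Gamma(y)$ is the largest spectral mass at the origin that is compatible with the interpolation conditions. The function $\Gamma$ is non-decreasing and $\Gamma(0)=0$. We extend it to $I$ by affine interpolation in the gaps.

\begin{theorem}\label{main}
Let $E$ be a profile and $W$ a Stieltjes function with $W(0-)<\infty$. There is a measure $\nu\in\M$ with profile $E$ and Weyl function $W$ if and only if
\begin{enumerate}
\item[(a)] $\Gamma$ is finite and convex on $I$, and the maximal open intervals on which it is affine are the gaps of $E$;
\item[(b)] $\displaystyle\int_0^M\frac{ds}{\Gamma'(s)}=W(0-)$.
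\end{enumerate}
The measure is unique, and $X(s)=-\ln\Gamma'(s)$ for almost every $s$.
\end{theorem}

We call $(W,E)$ \emph{admissible} if $W(0-)<\infty$ and (a), (b) hold. In our variables the recursion of \cite{CS15} reads
\begin{equation}\label{rec}
f_0=f,\qquad e^{x_j}=f_{j-1}(1/m_j),\qquad f_j=T_j^{-1}[f_{j-1}]=\frac{f_{j-1}-\kappa h_j}{1-\kappa g_jf_{j-1}} .
\end{equation}
Step $j$ is defined unless $f_{j-1}$ vanishes identically, in which case the recursion stops. Determinantal formulas for its solution are given in \cite{CS18}.

\begin{theorem}\label{conv}
Let $\nu\in\M$. Apply \eqref{rec} to its Weyl function with the masses $m_j$ of Section \ref{cells}, and put $u_\eps(x)=\sum_jm_je^{-|x-x_j|}$. Then
\[
\sup_{x\in\R}e^x|u_\eps(x)-u(x)|\le\|a_\eps-e^X\|_{L^1(0,M)}\longrightarrow0\qquad(\eps\to0).
\]
If $\nu$ has compact support, then for small $\eps$ every cell receives a position and
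\begin{equation}\label{rate}
\sum_j\int_{C_j}(x_j-X(s))^2\,ds+\|u_\eps-u\|_\infty^2\le C\Big(\eps^\alpha+\sum_x\min\big(\nu(\{x\}),\eps\big)\Big),
\end{equation}
where $C$ depends only on $\nu$ and $\alpha$.
\end{theorem}

\subsection{Two lemmas on interpolation}

\begin{lemma}\label{steps}
Let $f\in\PR$ with $L=\lim_{\kappa\downarrow0}f(\kappa)/\kappa<\infty$, and let $m_1,\dots,m_k>0$.
\begin{enumerate}
\item[(i)] If the first $k$ steps of \eqref{rec} are defined, then $f_k\in\PR$ and
$0\le f_k(\kappa)\le\kappa(L-h_1-\dots-h_k)$ for $\kappa>0$.
\item[(ii)] Suppose $F\in\PR$, $F\equiv f\pmod{\theta_{m_1}\cdots\theta_{m_k}}$ and $\res F>0$. Then the first $k$ steps are defined and $g_1+\dots+g_k\le1/\res F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{cayley}, step $j$ divides $(f_{j-1}-e^{x_j})/(f_{j-1}+e^{x_j})$ by $\theta_{m_j}$. The dividend vanishes at $1/m_j$, so $f_j\in\PR\cup\{\infty\}$ by the Schwarz lemma. From \eqref{rec}, $f_j/\kappa\to L-h_1-\dots-h_j$ as $\kappa\downarrow0$, so $f_j\ne\infty$. By \eqref{stieltjes}, $f_j/\kappa$ is non-increasing in $\kappa$.

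(ii) We show by induction on $j\le k$ that $j$ steps are defined, that $F_j=(T_1\cdots T_j)^{-1}[F]$ lies in $\PR\cup\{\infty\}$ and is congruent to $f_j$ modulo $\theta_{m_{j+1}}\cdots\theta_{m_k}$, and that
\[
\lim_{\kappa\downarrow0}\frac1{\kappa F_j(\kappa)}=\frac1{\res F}-g_1-\dots-g_j .
\]
This is clear for $j=0$. Suppose it holds for some $j<k$. The limit is finite, so $F_j$ is not the zero function, and $f_j(1/m_{j+1})=F_j(1/m_{j+1})>0$. Hence step $j+1$ is defined, and the Schwarz lemma applies to $F_j$ as well. The congruence follows from \eqref{gain}, and the limit from
\[
\frac1{F_{j+1}}=\frac{1/F_j-\kappa g_{j+1}}{1-\kappa h_{j+1}/F_j}.
\]
For $j=k$ the limit is non-negative, which is the assertion.
\end{proof}

The product $B=\theta_{m_1}\cdots\theta_{m_k}$ of the cells in $[0,y]$ need not divide $\Theta_y$. The next lemma shows that a congruence modulo $\Theta_y$ nevertheless gives one modulo $B$, up to an error smaller than every power of $\eps$. Put $\phi(\kappa)=\kappa/(1+\kappa)$. Then $\phi\in\PR$ and $|\phi|^2\le\re\phi\le1$ in the half-plane.

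\begin{lemma}\label{interp}
Let $y\in E_0$ and $f,F\in\PR$ with $f\equiv F\pmod{\Theta_y}$. There is a real rational function $R$ such that $(f-F-R)/B$ is holomorphic and $|R|\le\delta|\phi|^2$ in $\re\kappa>0$, where
\begin{equation}\label{delta}
\delta=32\,(1+f(1))(1+F(1))\,\eps^{-5}\exp\big(2y-2\eps^{\alpha-2/3}\big).
\end{equation}
If there is no piece among $C_1,\dots,C_k$, one can take $R=0$.
\end{lemma}

\begin{proof}
Write $B=B_1\theta_\eps^N$, where $B_1$ is the product over the long gaps. By \eqref{Theta} and \eqref{cong},
\[
|f-F|\le|1+f|\,|1+F|\,|B_1|\,e^{-2\ell(y)\re\kappa}.
\]
This settles the case $N=0$. For $N>0$ it shows that the only possible pole of $\Psi=(f-F)/(\phi^2B)$ in the half-plane is $1/\eps$.

Let $\sigma=\eps^{-2/3}$, and let $\gamma$ be the circle with diameter $[\sigma,\sigma^2]$. Since $\sigma\cdot\sigma^2=\eps^{-2}$, this circle surrounds $1/\eps$ and is a level curve of $|\theta_\eps|$. As $\sigma\eps=\eps^{1/3}\le\frac12$, on $\gamma$ we have
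\[
-\ln|\theta_\eps|=2\operatorname{artanh}(\sigma\eps)\le2\sigma\eps+2\eps .
\]
By (C1), it follows that on $\gamma$
\[
|\theta_\eps|^{-N}e^{-2\ell(y)\re\kappa}\le\exp\big(2N\eps+2\sigma(N\eps-\ell(y))\big)\le\exp(2y-2\sigma\eps^\alpha).
\]
Also $|\phi|^{-2}\le4$ there, and $|1+f|\le4\eps^{-2}(1+f(1))$ by \eqref{growth}, with the same bound for $F$. Therefore $|\Psi|\le2\eps\delta$ on $\gamma$.

The principal part of $\Psi$ at $1/\eps$ is given outside $\gamma$ by
\[
P(\kappa)=\frac1{2\pi i}\oint_\gamma\frac{\Psi(\xi)\,d\xi}{\kappa-\xi}.
\]
The circle has length at most $\pi\sigma^2$ and distance $\sigma$ from the imaginary axis. So on that axis $|P|\le\sigma\eps\delta\le\delta$. The real rational function $BP$ has no poles in the closed half-plane, including infinity, so $|BP|\le\delta$ there. Take $R=\phi^2BP$; then $f-F-R=\phi^2B(\Psi-P)$.
\end{proof}

\subsection{Proofs of the theorems}

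\begin{proof}[Proof of Theorem \ref{main}]
We run \eqref{rec} from the regularized function $f+\eps\phi$, with the masses of Section \ref{cells}. Put $L=W(0-)$. Lemma \ref{steps}(i) gives $\sum h_j\le L+\eps$.

Let $y\in E_0$ with $\Gamma(y)<\infty$, and let $F$ be a competitor in \eqref{Gamma} with $\res F>0$. For small $\eps$ the number \eqref{delta} is at most $\eps$. Then $F+R+\eps\phi$ lies in $\PR$, is congruent to $f+\eps\phi$ modulo $B$, and has residue $\res F$. By Lemma \ref{steps}(ii), the first $k$ steps are defined and $\sum_{j\le k}g_j\le1/\res F$. Hence
\begin{equation}\label{upper}
\limsup_{\eps\to0}\sum_{j\le k}g_j\le\Gamma(y).
\end{equation}

\emph{Necessity and uniqueness.} Suppose $W$ is the Weyl function of a measure with profile $E$. By \eqref{fcong}, $\T_y[\infty]$ is a competitor in \eqref{Gamma}, and by \eqref{series} its residue is $1/G(y)$. So $\Gamma\le G$. Now \eqref{upper} shows that Lemma \ref{compare} applies, and it gives $\sum_{j\le k}g_j\to G(y)$. Using \eqref{upper} again, we obtain $G\le\Gamma$. Thus $\Gamma=G$ on $E_0$, and hence on $I$. This proves (a), (b) and the formula for $X$.

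\emph{Sufficiency.} Assume (a) and (b). Being convex, non-decreasing and affine on the gaps, $\Gamma$ is continuous on $I$. By (b), $\Gamma'>0$ on $(0,M)$. So $X=-\ln\Gamma'$ defines a measure $\nu\in\M$ with profile $E$, with $G=\Gamma$ and $\int e^xd\nu=L$. By \eqref{upper}, Lemma \ref{compare} applies to $\nu$.

Since $f+\eps\phi=T_1\cdots T_k[f_k]$, Lemmas \ref{disc}(ii) and \ref{steps}(i) give, for $0<\kappa\le\kappa_0$,
\[
0\le f+\eps\phi-T_1\cdots T_k[0]\le\kappa\Big(L+\eps-\sum_{j\le k}h_j\Big).
\]
Letting $\eps\to0$, we get $0\le f-\T_y[0]\le\kappa(L-H(y))$. The right side tends to zero along $E_0$, so $W$ is the Weyl function of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Here the recursion starts from $f$ itself. Fix $0<y\in E_0$ and a constant $w_0$ as in Lemma \ref{disc}(iii). Both $F=\T_y[\infty]$ and $F^\circ=\T_y[w_0]$ are congruent to $f$ modulo $\Theta_y$. Let $R,R^\circ$ be the corrections given by Lemma \ref{interp}, and let $\delta$ be a bound for both. For small $\eps$ we may assume $\vartheta=\delta/w_0<1$. Put
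\begin{equation}\label{Ftilde}
\tilde F=(1-\vartheta)(F+R)+\vartheta(F^\circ+R^\circ).
\end{equation}
Then $\re\tilde F\ge\vartheta w_0-\delta=0$, $\tilde F\equiv f\pmod B$ and $\res\tilde F\ge(1-\vartheta)/G(y)$. By Lemma \ref{steps}(ii), the first $k$ steps are defined and
\begin{equation}\label{onesided}
\sum_{j\le k}g_j\le\frac{G(y)}{1-\delta/w_0}.
\end{equation}
Also $\sum h_j\le L$, and by \eqref{delta} we can take $\delta\to0$. So Lemma \ref{compare} gives $a_\eps\to e^X$ in $L^1$. The function $a\mapsto\min(ae^{-x},e^x/a)$ has Lipschitz constant $e^{-x}$ on $[0,\infty)$. Its integrals with $a=a_\eps$ and $a=e^X$ are $u_\eps(x)$ and $u(x)$. This proves the first assertion.

Now let the support be compact. Put $w_0=\inf e^X$ and $\omega=\omega_M(\eps)$. We apply \eqref{onesided} with $y=y_j=\sup C_j\in E_0$. If there is no piece among $C_1,\dots,C_j$, we can take $\delta=0$. Otherwise $y_j\ge\eps^\alpha$, and \eqref{series} gives $F(1)\le C/G(y_j)\le C/\eps$ and $F^\circ(1)\le C$. So for small $\eps$ we have $\delta\le w_0\eps$ for all $j$ at once. Thus all steps are defined and $G_\eps(y_j)\le G(y_j)+C\eps$.

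On a long gap $G_\eps$ and $G$ are affine. By (C2), the convex hull of a piece has length at most $\eps+\omega$. Outside the long gaps and these hulls, $G_\eps$ does not increase. Hence $G_\eps\le G+C\omega$ on $[0,M]$. Taking $w=e^X1_{(0,M)}$ in \eqref{square} gives
\[
\int_Ub_\eps(a_\eps-e^X)^2\le L-2(L-C\omega)+(L+C\omega)=3C\omega .
\]
On $C_j$ the integrand equals $4e^X\sinh^2\frac{x_j-X}2\ge w_0(x_j-X)^2$. This bounds the first term in \eqref{rate}. The second is bounded by means of $|u_\eps-u|\le\sum_j\int_{C_j}|x_j-X|+\omega$.
\end{proof}

\begin{remark}
The inversion formula is local. If the profiles of two measures agree on $[0,y]$ and $y$ belongs to both sets $E_0$, then $X=\tilde X$ almost everywhere on $(0,y)$ if and only if $f\equiv\tilde f\pmod{\Theta_y}$. This follows from \eqref{fcong} and \eqref{Gamma}.
\end{remark}

\begin{remark}
The omitted initial mass $\eps^\alpha$ is what makes \eqref{delta} small. We do not know whether Theorem \ref{conv} always holds without this omission.
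\end{remark}

\section{Time evolution}

Away from the atoms, $u^2-u_x^2=4\int_{x'<x}e^{x'}d\nu\int_{x'>x}e^{-x'}d\nu$. Put $A=L-H$ and $Q=AG$. Let $(s_-,s_+)$ be the gap containing $s$, and let $s_\pm=s$ if $s\in E$. Then for almost every $s$
\[
v(s):=\langle u^2-u_x^2\rangle(X(s))=2Q(s_-)+2Q(s_+).
\]

\begin{definition}
Let $J$ be an interval containing $0$. A \emph{solution with profile $E$} is a family of measures $\nu_t\in\M$, $t\in J$, all with profile $E$, with the following properties. The function $X(s,t)$ is measurable, $L(t)$ and $G(y,t)$ are locally bounded in $t$ for each $y\in E_0$, and for each $t$
\begin{equation}\label{char}
X(s,t)=X(s,0)+\int_0^tv(s,\tau)\,d\tau\qquad\text{for almost every }s .
\end{equation}
\end{definition}

This is the Lagrangian form of \eqref{mch} (compare \cite{GL}), with the product rule of \cite{CS15}. For finitely many atoms it is the peakon system studied there.

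\begin{theorem}\label{flow}
Let $\nu_0\in\M$ have profile $E$ and Weyl function \eqref{stieltjes}, and put
\[
W_t(z)=c+\int\frac{e^{2t/\zeta}\,d\mu(\zeta)}{\zeta-z}.
\]
A solution with profile $E$ and initial value $\nu_0$ exists on $J$ if and only if $(W_t,E)$ is admissible for every $t\in J$. The solution is unique, and $\nu_t$ is the measure which Theorem \ref{main} associates with $(W_t,E)$.
\end{theorem}

\begin{proof}
Both directions rest on one algebraic identity. For numbers $A_j,G_j$ put
\[
Q_j=A_jG_j,\qquad V_j=2\begin{bmatrix}Q_j-\kappa^{-2}&A_j/\kappa\\ G_j/\kappa&-Q_j\end{bmatrix}.
\]
Suppose $A_j=A_{j-1}-h_j$ and $G_j=G_{j-1}+g_j$, with $h_j,g_j$ arbitrary. Multiplying out gives
\begin{equation}\label{zc}
V_{j-1}T_j-T_jV_j=2\kappa(Q_{j-1}+Q_j)\begin{bmatrix}0&h_j\\-g_j&0\end{bmatrix}.
\end{equation}
We write $V(y)$ for the matrix formed from $A(y)$ and $G(y)$.

\emph{Necessity and uniqueness.} Let $\nu_t$ be a solution. Fix $0<y\in E_0$ and a compact time interval. Choose points $0=y_0<\dots<y_n=y$ in $E$ such that each $(y_{j-1},y_j)$ is a gap or is shorter than $\eta$. Let $h_j$ and $g_j$ be the integrals of $e^X$ and $e^{-X}$ over these intervals. By dominated convergence in \eqref{series}, $T_1\cdots T_n\to\T_y$ as $\eta\to0$.

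The velocity $v$ is bounded for $s<y$, so by \eqref{char} the functions $Q(\cdot,t)$ are equicontinuous on $[0,y]$. Hence, uniformly as $\eta\to0$,
\[
\dot h_j=h_j\big(2Q(y_{j-1})+2Q(y_j)+o(1)\big),\qquad\dot g_j=-g_j\big(2Q(y_{j-1})+2Q(y_j)+o(1)\big).
\]
By \eqref{zc}, the derivative of $T_1\cdots T_n$ telescopes, up to an error $o(1)\sum(h_j+g_j)$. Integrating in time and letting $\eta\to0$, we obtain $\dot\T_y=V(0)\T_y-\T_yV(y)$ for almost every $t$. For $\varphi=\T_y[0]$ this reads
\[
\dot\varphi=-\frac2{\kappa^2}\varphi+\frac{2L}\kappa-\frac{2A(y)}\kappa\,\frac{\det\T_y}{(\T_y)_{22}^2}.
\]
The last quotient is the derivative of $w\mapsto\T_y[w]$ at $0$. By Lemma \ref{disc}(ii) it lies in $[0,1]$ for $0<\kappa\le\kappa_0$. Since $A(y,t)\to0$ boundedly along $E_0$, the Weyl function of $\nu_t$ satisfies, in integrated form,
\begin{equation}\label{Wdot}
\dot W=\frac2z(W-L)=\int\frac{2\,d\mu_t(\zeta)}{\zeta(\zeta-z)} .
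\end{equation}
The representation \eqref{stieltjes} is unique, so $c$ is constant and $\dot\mu_t=(2/\zeta)\mu_t$ on $(0,\infty)$. There is no mass at $0$, because $L(t)<\infty$. Thus $\nu_t$ has Weyl function $W_t$, and Theorem \ref{main} gives admissibility and uniqueness.

\emph{Sufficiency.} Let $\nu_t$ be the measure with data $(W_t,E)$, and write $f^t(\kappa)=\kappa W_t(-\kappa^2)$. Fix $0<y\in E_0$ and $[t_0,t_1]\subset J$ containing $0$. On this interval $W_t$ is continuously differentiable in $t$ and satisfies \eqref{Wdot}, and $L(t)\le L(t_1)$.

We apply \eqref{rec} to $f^t$. Let $\tilde F$ be the function \eqref{Ftilde} for the time $t_0$. Since $f^t-f^{t_0}\in\PR$, the function $\tilde F+f^t-f^{t_0}$ lies in $\PR$ and is congruent to $f^t$ modulo $B$. By Lemma \ref{steps}(ii), for small $\eps$ and all $t\in[t_0,t_1]$ the first $k$ steps are defined and $\sum_{j\le k}g_j\le2G(y,t_0)$. In particular $G(y,t)\le2G(y,t_0)$, by Lemma \ref{compare}.

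Put $A_j=L-\sum_{i\le j}h_i$ and $G_j=\sum_{i\le j}g_i$. The functions $f_j$ are continuously differentiable in $t$, and we claim that
\begin{equation}\label{ric}
\dot f_j=2\big(A_j/\kappa+(2Q_j-\kappa^{-2})f_j-G_jf_j^2/\kappa\big).
\end{equation}
This is the Riccati equation of the matrix $V_j$, and for $j=0$ it is \eqref{Wdot}. Assume it for $j-1$ and set $\kappa=1/m_j$. We find
\begin{equation}\label{xdot}
\dot x_j=2\big(A_{j-1}g_j+2Q_{j-1}-h_jg_j-G_{j-1}h_j\big)=2(Q_{j-1}+Q_j).
\end{equation}
By \eqref{zc} this means $\dot T_j=V_{j-1}T_j-T_jV_j$. Therefore $f_j=T_j^{-1}[f_{j-1}]$ satisfies \eqref{ric} for $\kappa\ne1/m_j$, and by continuity for all $\kappa$. (For finitely many peakons, lattices of the type \eqref{xdot} are studied in \cite{CHSZ}.)

Regard $x_j$ and $2(Q_{j-1}+Q_j)$ as functions of $s\in C_j$. For each $t$ they converge in measure on $(0,y)$ to $X(s,t)$ and $v(s,t)$, by the $L^1$ convergence of $a_\eps$ and $b_\eps1_{U_y}$. The second function is bounded by $8L(t_1)G(y,t_0)$. Integrating \eqref{xdot} in time and letting $\eps\to0$ gives \eqref{char}. Finally, $X=-\ln\partial_sG$ is measurable in $(s,t)$, because $G(y,\cdot)$ is a limit of continuous functions for $y\in E_0$.
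\end{proof}

\section{Examples}

\begin{example}[Finite and infinite trains of peakons]\label{ex1}
Let $E$ be the closure of the set of partial sums $y_k=m_1+\dots+m_k$, $k\ge0$, of a bounded sequence of masses. Run \eqref{rec} with these masses. If the first $k$ steps are defined, then $\Gamma(y_k)=g_1+\dots+g_k$, by Lemma \ref{steps}(ii) and the competitor $T_1\cdots T_k[\infty]$. Otherwise $\Gamma(y_k)=\infty$. So (a) says that all steps are defined and $x_1>x_2>\cdots$, while (b) says that $\sum h_j=W(0-)$. For finitely many masses we recover the solution of \cite{CS15}, together with its ordering condition.

If $\sum m_j=\infty$, then (b) follows from (a). Indeed, $\sum m_j\delta_{x_j}\in\M$ by Lemma \ref{steps}(i). Its Weyl function is congruent to $f$ modulo every $\Theta_{y_k}$, and $\Theta_{y_k}(\kappa)\to0$ for $0<\kappa\le\kappa_0$.
\end{example}

\begin{example}[The profile cannot be omitted]\label{ex2}
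Let $d\nu=\rho\,dx$ on $(-\infty,0)$, with $\rho>0$ constant. Then $X(s)=-s/\rho$, and translation gives $f=\T_y[e^{-y/\rho}f]$. Differentiating at $y=0$ yields $f=\rho\kappa(1-f^2)$, so that
\[
W(z)=\frac{2\rho}{1+\sqrt{1-4\rho^2z}} .
\]
The spectral measure is absolutely continuous, with support $[1/(4\rho^2),\infty)$.

Now run \eqref{rec} with all masses equal to $r=2\rho\sinh(d/2)$, where $d>0$. The quadratic equation for $f$ gives $f(1/r)=e^{-d/2}$ and $f_1=e^{-d}f$. Hence
\[
x_j=-\big(j-\tfrac12\big)d,\qquad j=1,2,\dots
\]
By Example \ref{ex1}, each of these equally spaced trains has exactly the same Weyl function as the constant density. For $r=\eps$ they are the approximants of Theorem \ref{conv}.
\end{example}

\end{document}
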